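# Finite-Wavelength Corrections to the Density Shifts of the Thermal Conductivity and Shear Viscosity of a Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the free decay of a periodic density perturbation in a normal phase unitary Fermi gas through third order in gradients, keeping the full collision operator. In the high temperature limit, a least-squares fit of the relaxation model used to measure the density shifts underestimates the shear viscosity by a fraction $5.7K^2$ and the thermal conductivity by $4.1K^2$, where $K$ is the Knudsen number. We construct a model with the same four fit parameters that removes these errors and converges to the Boltzmann solution at every $K$.

---

The shear viscosity $\eta$ and thermal conductivity $\kappa_T$ of a unitary Fermi gas depend only on the density $n$ and temperature $T$, which makes them benchmarks for many-body theory. Box potentials give access to both in a uniform sample, through sound attenuation [1] or the free decay of a density wave [2–4].

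Li, Huang and Thomas (LHT) [3] describe their free-decay results by

$$\frac{\eta}{\hbar n}=\alpha_{3/2}\theta^{3/2}+\alpha_{2\eta},\qquad \frac{m\kappa_T}{k_B\hbar n}=\frac{15}{4}\left(\alpha_{3/2}\theta^{3/2}+\alpha_{2\kappa}\right). \tag{1}$$

Here $\theta=T/T_F$, and $\alpha_{3/2}\simeq2.77$ is the variational two-body value [5,6]. They obtain the density shifts $\alpha_{2\eta}=0.45(4)$ and $\alpha_{2\kappa}=0.22(3)$. To reach the static limit, they let the stress and heat current relax with times $\tau_\eta$ and $\tau_\kappa$, which corrects the damping at relative order $(\omega\tau)^2$.

During a time $\tau$, however, an atom also travels a distance $v\tau$. For a sound wave of wavevector $q$, we have $\omega\sim qv$, so this streaming enters at the same order. Its effect on the damping requires *third*-order hydrodynamics. For the unitary gas, Schäfer [7] and Hall and Schäfer [8] have found the second-order coefficients, and Watabe and Nikuni [9] have studied the density response in a relaxation time approximation. Third-order theory is well developed for classical gases [10–12], and we borrow its methods. To our knowledge, the coefficients for the unitary gas and their effect on the extracted shifts have not been calculated.

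In this work, we obtain the complete correction at relative order $q^2$. We express it in terms of an arbitrary collision operator, evaluate it at high temperature, and find the resulting errors in the fitted transport properties. We then give a fit model that is free of them.

A Fourier component $\psi$ of the perturbed distribution obeys

$$\dot\psi=-(L+iqV)\psi , \tag{2}$$

where $L$ is the collision operator and $V$ describes streaming. Fermi statistics, in-medium scattering and a mean field are allowed (Supplement, A). Let $Q$ remove the conserved components of $\psi$, and define $W=QVQ$ and $G=L^{-1}$ on the remainder. With $j_\eta$ the stress and $j_\kappa$ the heat current, set $\chi_i=Gj_i$. The coefficients that we need are

$$D_i=(j_i,\chi_i),\quad a_i=(\chi_i,\chi_i),\quad b_i=(\chi_i,G\chi_i),\quad S_i=(W\chi_i,GW\chi_i),$$
$$X=(\chi_\eta,W\chi_\kappa),\qquad Y=(\chi_\eta,GW\chi_\kappa)+(\chi_\kappa,GW\chi_\eta). \tag{3}$$

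The static properties are $D_\eta=4\eta/(3mn)$ and $D_\kappa=\kappa_T/(nc_V)$. The coefficients $a_i$ and $b_i$ describe retardation, $S_i$ describes streaming, and $X$ and $Y$ couple the stress to the heat current.

The LHT model is the special case $W=0$, with $a_i=D_i\tau_i$ and $b_i=D_i\tau_i^2$. No collision operator produces this case, because $S_\eta$ and $S_\kappa$ are always strictly positive.

For static, isothermal initial conditions, we show that $\phi(t)=\delta n(q,t)/\delta n(q,0)$ satisfies

$$\phi=R_Te^{-\Gamma_Tt}+e^{-\Gamma_st}\left[(1-R_T)\cos\omega t+C\sin\omega t\right]+O(q^4), \tag{4}$$

uniformly for $t\ge0$, with $C=[R_T\Gamma_T+(1-R_T)\Gamma_s]/\omega+O(q^3)$. The proof needs no spectral gap. This matters because the collision rate at unitarity vanishes for fast atoms.

Let $c$ be the adiabatic sound speed, $\gamma=c_P/c_V$ and $\beta^2=1-1/\gamma$. The thermal and sound diffusivities are $D_T=D_\kappa/\gamma$ and $D_1=D_\eta+\beta^2D_\kappa$. Up to relative corrections of order $q^4$,

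$$\begin{aligned}
\Gamma_T&=D_Tq^2\left[1+q^2\left(a_\kappa/\gamma-S_\kappa/D_\kappa+\Xi\right)\right],\\
2\Gamma_s&=D_1q^2+q^4\left[D_\eta a_\eta+(1-\gamma^{-2})D_\kappa a_\kappa-S_s-D_T\Xi\right],\\
\omega&=cq\left[1+\tfrac12q^2\left(a_\eta+\beta^2a_\kappa-\Xi-D_1^2/4c^2\right)\right],\\
R_T&=\beta^2\left[1+q^2\left(\frac{a_\kappa}{\gamma}-\frac{2X}{\gamma\beta c}+\frac{D_T[(\gamma-3)D_T+2D_\eta]}{c^2}\right)\right],
\end{aligned}\tag{5}$$

where

$$\Xi=\frac{2\beta X}{c}+\frac{(\gamma-1)D_T(D_T-D_\eta)}{c^2},\qquad S_s=S_\eta+\beta^2S_\kappa-2\beta cY+c^2(b_\eta+\beta^2b_\kappa).$$

At high temperature, $L$ is the two-body Boltzmann operator [13], whose matrix elements we find in closed form (Supplement, D). Let $\tau_0=\hbar n\,\alpha_{3/2}\theta^{3/2}/p$, with $p$ the pressure. The corrections are then universal multiples of

$$K^2\equiv q^2\tau_0^2\,k_BT/m=2\alpha_{3/2}^2\,\theta^2(\lambda_F/\lambda)^2, \tag{6}$$

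where $\lambda=2\pi/q$ and $\lambda_F$ is the Fermi wavelength. They are listed in Table I. The relaxation terms of the LHT model raise both damping rates above their Navier-Stokes values, while the Boltzmann equation lowers both.

**Table I.** Coefficients of $K^2$ at high temperature. The first four rows are the relative corrections in Eq. (5). The last four are the relative errors when each model is fit to the Boltzmann curve. No entry changes by more than 0.07 in the last step of the polynomial expansion.

| | Boltzmann | LHT model | Navier-Stokes |
|---|---|---|---|
| $\Gamma_T$ | −4.60 | +2.48 | +0.11 |
| $\Gamma_s$ | −2.15 | +0.75 | −0.07 |
| $\omega$ | −0.01 | +1.00 | −0.48 |
| $R_T$ | −0.08 | +2.97 | +0.61 |
| fitted $\eta$ | | −5.66 | −1.41 |
| fitted $\kappa_T$ | | −4.07 | −4.04 |
| fitted $D_1$ | | −4.97 | −2.54 |
| fitted $c$ | | −1.01 | +0.47 |

The fit errors refer to a uniformly weighted least-squares fit over all times, with the four free parameters used by LHT (Supplement, F). Such a fit matches the ratio $R_T/\Gamma_T$, from which $a_\kappa$ cancels. Including relaxation times therefore leaves the error in $\kappa_T$ almost unchanged.

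The fitted sound speed also serves as the thermometer, so $\theta$ is underestimated by $2.01K^2$. This offsets part of the error. Relative to their true values at the *fitted* temperature, $\eta$ and $\kappa_T$ are low by $2.6K^2$ and $1.0K^2$, compared with $2.8K^2$ and $5.4K^2$ for a Navier-Stokes fit. The LHT analysis thus adds to the true shifts the spurious terms

$$\delta\alpha_{2\eta}\simeq-1.1\times10^2\,\theta^{7/2}(\lambda_F/\lambda)^2,\qquad \delta\alpha_{2\kappa}\simeq-46\,\theta^{7/2}(\lambda_F/\lambda)^2. \tag{7}$$

These grow rapidly with $\theta$, so they would obscure a test of whether the shifts are independent of temperature.

The errors can be removed without a new fit parameter. We expand $\psi$ in Burnett functions $\psi_{nl}$ of degree $2n+l\le N$, with amplitudes $c_{nl}$, and solve

$$\dot c_{nl}=-iq\sum_{n'l'}V_{nl,n'l'}\,c_{n'l'}-\frac1{\tau_l}\sum_{n'}L^l_{nn'}\,c_{n'l}. \tag{8}$$

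The signal is $c_{00}$, which is the only amplitude that is initially nonzero. The ingredients are as follows.

- The matrices $L^l$ are given by Eq. (S10).
- For even $l$, $\tau_l=\tau_\eta/1.0158$. For odd $l$, $\tau_l=\tau_\kappa/1.5376$.
- $V$ is $\sqrt{p/mn}$ times the matrix (S11), except for three elements taken from the measured equation of state [14]. These are $V_{00,01}=c_T$ (the isothermal sound speed), $V_{01,10}=\beta c$ and $V_{10,11}=[5k_Bp/(2mnc_V)]^{1/2}$.

As in Ref. [3], $\eta=p\tau_\eta$ and $\kappa_T=\frac52(k_B/m)p\tau_\kappa$, and the fit parameters are the amplitude, $c_T$, $\tau_\eta$ and $\tau_\kappa$. The model is stable at all wavelengths. For $N=8$ it has 25 equations and reproduces the Boltzmann column of Table I. At high temperature, it converges to the exact Boltzmann solution as $N\to\infty$ for *every* $K$. In a degenerate gas it remains an approximation, since the higher moments keep their Boltzmann form.

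For the experiments of Ref. [3], we estimate $K^2\simeq2\pi(\eta/\hbar n)(\tau_\eta/\tau_F)(\lambda_F/\lambda)^2$, where $\tau_F=\pi\hbar/\epsilon_F$. The published values $\lambda_F\simeq2.9\,\mu$m, $\lambda=23$–$40\,\mu$m and $\tau_\eta\simeq0.8\,\tau_F$ give $K^2\simeq0.03$–$0.08$. The leading errors at the fitted temperature are then 8–21% for $\eta$ and 3–8% for $\kappa_T$, against statistical errors of about 4%. Their sign would raise both shifts. It also matches the unexplained deficit of the LHT sound diffusivity relative to Ref. [1].

These last figures are only indicative, for two reasons. Kinetic theory is not controlled at $\theta\simeq0.3$. In addition, higher orders reduce the streaming term by about a factor of two at these values of $K$ (Supplement, E). LHT resolve no wavelength dependence at this temperature, so the actual error may well be smaller. We have not refit their data, and we quote no revised shifts.

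In conclusion, relaxation times alone do not recover the static transport properties from a free-decay measurement, even at the lowest order at which they contribute. Equation (5) supplies the missing terms, and Table I gives their universal high temperature values. Equation (8) includes them at any Knudsen number and can be fit directly to existing data.

---

## Supplemental Material

We first derive Eqs. (4) and (5) for a general kinetic equation. We then evaluate the coefficients for the unitary gas at high temperature and calculate the fit errors. All numbers follow by hand arithmetic from the formulas and matrices given here.

### A. Kinetic equation and memory functions

Write $\delta f=(-\partial f_0/\partial\epsilon)\psi$, with $f_0$ the equilibrium distribution, and allow a mean field $U(n)$. Define

$$(\psi,\psi')=\int(-\partial f_0/\partial\epsilon)\,\psi\psi'+\frac{dU}{dn}\,\delta n\,\delta n',\qquad V\psi=v_z\Big(\psi+\frac{dU}{dn}\delta n\Big).$$

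For real functions in a thermodynamically stable gas, this form is positive and $V$ is symmetric. We extend it *bilinearly* to complex functions and use $\|\cdot\|$ for the Hermitian norm.

We take $L$ to be isotropic, symmetric and nonnegative, and to vanish only on the conserved quantities. Then $\mathcal A=L+iqV$ is symmetric and $\|e^{-\mathcal At}\|\le1$. We also assume that $G$ and $W$ can be applied repeatedly to $j_\eta$ and $j_\kappa$ with finite results. Section D verifies this at high temperature.

Let $P=1-Q$ project on the orthonormal vectors $e_n$, $e_u$ and $e_T$. They describe changes of density at fixed $T$, of flow velocity, and of temperature at fixed $n$. The Euler equations fix

$$(e_n,Ve_u)=c_T=c/\sqrt\gamma,\qquad (e_T,Ve_u)=\beta c .$$

The currents are $j_\eta=QVe_u$ and $j_\kappa=QVe_T$. The particle current is conserved, so $QVe_n=0$. The initial state is proportional to $e_n$, and $\phi=(e_n,e^{-\mathcal At}e_n)$.

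The functions $\chi_\eta$ and $\chi_\kappa$ have angular momentum $l=2$ and $l=1$. Multiplying them by $v_z$ gives nonzero components with $l=3$ and $l=2$, on which $G$ is positive definite. Hence $S_\eta,S_\kappa>0$.

We Laplace transform Eq. (2) and eliminate $Q\psi$ in the usual way [15]. The conserved components are then governed by the $3\times3$ matrix

$$\mathcal M=s+iqPVP+q^2M,\qquad M=PVQ\,(s+L+iqW)^{-1}QVP .$$

Expand the resolvent in $s+iqW$. Since $W$ reverses parity, the diagonal elements of $M$ are even in $q$ and the off-diagonal element is odd:

$$M_i=D_i-sa_i+s^2b_i-q^2S_i+\dots,\qquad M_{\eta\kappa}=-iq(X-sY)+\dots \tag{S1}$$

Inverting $\mathcal M$ gives

$$\tilde\phi(s)=\frac1{s+c_T^2q^2/H},\qquad H=s+q^2M_\eta+\frac{q^2B^2}{s+q^2M_\kappa}, \tag{S2}$$

with $B=\beta c-q^2(X-sY)+\dots$. The LHT equations give the same form, with $M_i=D_i/(1+s\tau_i)$ and $B=\beta c$.

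### B. Three-mode form of the free decay

Without a gap, the resolvent series need not converge. We therefore truncate it and bound the error directly.

Put $\mathcal R=\sum_{j=0}^4[-G(s+iqW)]^jG$, and use $\mathcal R$ in place of the resolvent in $\mathcal M$. With $s=q\sigma$, the matrix $\mathcal M/q$ is polynomial in $q$ and $\sigma$. At $q=0$, its determinant has the simple roots $\sigma=0,\pm ic$. The implicit function theorem gives three roots $s_j(q)$ with null vectors $h_j$, and $\mathrm{Re}\,s_j\le-\text{const}\times q^2$ because $D_T,D_1>0$.

Define $\psi_j=h_j-iq\mathcal RQVh_j$, normalized so that $(\psi_j,\psi_j)=1$. Substitution shows that $(s_j+\mathcal A)\psi_j=O(q^6)$. Duhamel's formula and $\|e^{-\mathcal At}\|\le1$ then give, for all $t\geq0$,

$$\|e^{-\mathcal At}\psi_j-e^{s_jt}\psi_j\|\le\frac{O(q^6)}{|\mathrm{Re}\,s_j|}=O(q^4). \tag{S3}$$

The symmetry of $\mathcal A$ gives $(s_i-s_j)(\psi_i,\psi_j)=O(q^6)$. The roots differ at order $q$, so $(\psi_i,\psi_j)=O(q^5)$ for $i\ne j$.

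Next write $e_n=\sum_jz_j\psi_j+r$ with $z_j=(\psi_j,e_n)$. Then $(\psi_j,r)=O(q^5)$. The $h_j$ span the range of $P$ and $Q\psi_j=O(q)$, so

$$\|Pr\|=O(q)\|Qr\|+O(q^5).$$

On the other hand, $\sum_jz_jh_j=e_n-Pr$ and $QVe_n=0$, so

$$Qr=iq\,GQV(e_n-Pr)+O(q^2)=-iq\,GQV\,Pr+O(q^2).$$

Together, these give $\|r\|=O(q^2)$. With Eq. (S3), we obtain

$$\phi=\sum_jz_j^2e^{s_jt}+(r,e^{-\mathcal At}r)+O(q^4),$$

where the middle term is at most $\|r\|^2=O(q^4)$.

To the order needed, $(\psi_j,\psi_j)=(h_j,\partial_s\mathcal M\,h_j)$, so the weights $z_j^2$ are the residues of Eq. (S2). Expanding $(e_n,e_n)=1$ and $(e_n,\mathcal Ae_n)=0$ in the same way gives $\sum z_j^2=1+O(q^4)$ and $\sum z_j^2s_j=O(q^4)$. These fix the cosine and sine amplitudes in Eq. (4).

### C. Rates and amplitudes of the modes

#### 1. Thermal mode

For $s=-q^2g$, the pole condition of Eq. (S2) is

$$gB^2=(M_\kappa-g)\left[c_T^2+q^2g(g-M_\eta)\right]. \tag{S4}$$

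At lowest order, $g=D_T$. At the next order, we use $M_\kappa=D_\kappa+q^2(D_Ta_\kappa-S_\kappa)$ and $B^2=\beta^2c^2-2q^2\beta cX$. With $g=D_T+q^2g_1$,

$$c^2g_1=c_T^2(D_Ta_\kappa-S_\kappa)+2\beta cXD_T+(\gamma-1)D_T^2(D_T-D_\eta).$$

This is the first line of Eq. (5).

The residue obeys $R_T^{-1}=1-s^2\partial_sH/(c_T^2q^2)$. Eliminating $M_\kappa-g$ with Eq. (S4), we find

$$R_T^{-1}=1-\frac{q^2D_T^2}{c_T^2}+\frac{(1-q^2a_\kappa)\left[c_T^2+q^2D_T(D_T-D_\eta)\right]^2}{c_T^2B^2}+O(q^4).$$

Its expansion is the last line of Eq. (5).

#### 2. Sound mode

For $s=q\sigma$, the pole condition is

$$\sigma^2+c_T^2+q\sigma M_\eta+\frac{B^2\sigma}{\sigma+qM_\kappa}=\sigma^2+c^2+qF_1+q^2F_2+q^3F_3+\dots=0,$$

where

$$\begin{aligned}
F_1&=\sigma D_\eta-\beta^2c^2D_\kappa/\sigma,\\
F_2&=-\sigma^2a_\eta+\beta^2c^2(a_\kappa+D_\kappa^2/\sigma^2)-2\beta cX,\\
F_3&=\sigma(\sigma^2b_\eta-S_\eta)-\frac{\beta^2c^2}{\sigma}\Big(\sigma^2b_\kappa-S_\kappa+2D_\kappa a_\kappa+\frac{D_\kappa^3}{\sigma^2}\Big)+2\beta c\Big(\sigma Y+\frac{XD_\kappa}{\sigma}\Big).
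\end{aligned}\tag{S5}$$

Set $\sigma=ic+q\sigma_1+q^2\sigma_2+q^3\sigma_3$. With all functions evaluated at $\sigma=ic$,

$$\begin{aligned}
-2ic\,\sigma_1&=F_1,\qquad -2ic\,\sigma_2=\sigma_1^2+F_1'\sigma_1+F_2,\\
-2ic\,\sigma_3&=2\sigma_1\sigma_2+F_1'\sigma_2+\tfrac12F_1''\sigma_1^2+F_2'\sigma_1+F_3 .
\end{aligned}\tag{S6}$$

The first two equations give

$$\sigma_1=-D_1/2,\qquad \sigma_2=\tfrac{ic}{2}\left(a_\eta+\beta^2a_\kappa-\Xi-D_1^2/4c^2\right).$$

Inserting these in the third gives

$$-2\sigma_3=D_\eta a_\eta+(1-\gamma^{-2})D_\kappa a_\kappa-S_s-D_T\Xi .$$

Since $s=-\Gamma_s+i\omega$, the two middle lines of Eq. (5) follow.

### D. Collision matrix of the unitary gas

We now take the high temperature limit, in units where $k_BT/m=\tau_0=1$. Then $q=K$, $c^2=\gamma=5/3$ and $\beta^2=2/5$.

Write the velocities of a colliding pair as $\mathbf v_{1,2}=(\mathbf u\pm\mathbf w)/\sqrt2$. In equilibrium, $\mathbf u$ and $\mathbf w$ are independent standard normal vectors. The cross section is isotropic and proportional to $w^{-2}$, so

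$$(\psi,L\psi')\propto\left\langle w^{-1}\,\Psi\,(1-\Pi)\,\Psi'\right\rangle. \tag{S7}$$

Here $\Psi=\psi(\mathbf v_1)+\psi(\mathbf v_2)$, and $\Pi$ averages over the direction of $\mathbf w$.

The collision frequency $\nu$ is comparable to $(1+v)^{-1}$, so $L$ is bounded but gapless. For such kernels, Refs. [16] prove

$$(\psi,L\psi)\ge\delta\|\nu^{1/2}Q\psi\|^2,\qquad (\varrho^2\psi,L\psi)\ge\delta_\varrho\|\varrho\,\nu^{1/2}\psi\|^2-C_\varrho\|\nu^{1/2}\psi\|^2,$$

for real $\psi$ and every weight $\varrho=(1+v^2)^k$, with positive constants. It follows that $G$ preserves the class of functions for which all polynomially weighted norms are finite. So does $W$, which verifies the assumption of Sec. A.

To find the matrix elements, we use a generating function, as is standard for Sonine expansions [17]. Let $\varphi_{\mathbf k}=e^{\mathbf k\cdot\mathbf v-k^2/2}$. The orthonormal Burnett functions $\psi_{nl}$ have degree $d=2n+l$ and positive leading coefficient. With $N_d=1/[(d-l)!!\,(d+l+1)!!]$,

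$$(\varphi_{\mathbf k},L\varphi_{\mathbf k'})=\sum_l(2l+1)P_l(\hat{\mathbf k}\cdot\hat{\mathbf k}')\sum_{nn'}\sqrt{N_dN_{d'}}\;k^dk'^{\,d'}L^l_{nn'}. \tag{S8}$$

For $\varphi_{\mathbf k}$, the pair function is $\Psi=2e^{\mathbf k\cdot\mathbf u/\sqrt2-k^2/2}\cosh(\mathbf k\cdot\mathbf w/\sqrt2)$. The average over $\mathbf u$ is Gaussian. For the average over $\mathbf w$, we use

$$\langle w^{-1}e^{\mathbf x\cdot\mathbf w}\rangle=\sqrt{2/\pi}\int_0^1d\xi\,e^{x^2(1-\xi^2)/2},\qquad \mathbf x=(\mathbf k\pm\mathbf k')/\sqrt2 .$$

In this factor, $\Pi$ acts as an average over the direction of $\mathbf k'$. With $\epsilon=(1-\xi^2)/2$, the result is

$$(\varphi_{\mathbf k},L\varphi_{\mathbf k'})=\frac{15}{2}e^{\mathbf k\cdot\mathbf k'/2}\int_0^1d\xi\,e^{-\xi^2(k^2+k'^2)/4}\left[\cosh(\epsilon\,\mathbf k\cdot\mathbf k')-\frac{\sinh(\epsilon kk')}{\epsilon kk'}\right]. \tag{S9}$$

The prefactor is fixed by $L^2_{00}=1$, which is the definition of $\tau_0$.

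Expanding Eq. (S9) and comparing with Eq. (S8) gives every element:

$$L^l_{nn'}=\sum_{r=l,\,l+2,\dots}^{\min(d,d')}\zeta_{dr}\,\zeta_{d'r}\;\Lambda_r\!\Big(\frac{d+d'}{2}-r\Big), \tag{S10}$$

$$\zeta_{dr}=\frac{(-1/4)^{(d-r)/2}}{[(d-r)/2]!}\sqrt{\frac{N_r}{N_d}},\qquad \Lambda_r(j)=2^{-r}\sum_{h=1}^{\lfloor r/2\rfloor}\binom r{2h}\left[1-\frac{\mu_{r-2h}}{(2h+1)\mu_r}\right]J_{jh}.$$

Here $\mu_r=\frac12\int_{-1}^1x^rP_l(x)\,dx$, which equals $r!\,N_r$ for $r\ge l$ and vanishes for $r<l$. Also,

$$J_{jh}=\frac{15}2\int_0^1\xi^{2j}(1-\xi^2)^{2h}d\xi=\frac{15}{2}\,\frac{(2j-1)!!\,(4h)!!}{(2j+4h+1)!!}.$$

The streaming matrix follows from $v_z\varphi_{\mathbf k}=(k_z+\partial/\partial k_z)\varphi_{\mathbf k}$. It is symmetric, with nonzero elements

$$V_{nl;\,n,l+1}=(l+1)\sqrt{\frac{2n+2l+3}{(2l+1)(2l+3)}},\qquad V_{nl;\,n+1,l-1}=l\sqrt{\frac{2(n+1)}{4l^2-1}}. \tag{S11}$$

For $\tau_l=\tau_0$, Eq. (8) is the projection of the Boltzmann equation on polynomials of degree at most $N$. Each projection generates a contraction, $L$ is bounded, and the polynomials form a core for $v_z$. The Trotter-Kato theorem [18] then gives convergence as $N\to\infty$ for every $q$, uniformly on bounded time intervals. For any positive $\tau_l$, the Hermitian part of the generator in Eq. (8) is nonpositive, so the model is stable.

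### E. High temperature coefficients

Only $l\le3$ enters Eq. (3). For $N=8$, we omit the conserved functions and display the upper triangles of the symmetric matrices:

$$L^0_{n=2,3,4}=\begin{pmatrix}0.6667&-0.1543&0.0546\\&0.9643&-0.2652\\&&1.1092\end{pmatrix},\qquad 
L^1_{n=1,2,3}=\begin{pmatrix}0.6667&-0.1260&0.0386\\&0.9762&-0.2406\\&&1.1249\end{pmatrix},$$

$$L^2_{n=0,\dots,3}=\begin{pmatrix}1&-0.1336&0.0334&-0.0103\\&1.1488&-0.2366&0.0778\\&&1.2297&-0.3143\\&&&1.2698\end{pmatrix},\qquad 
L^3_{n=0,1,2}=\begin{pmatrix}1.5&-0.2273&0.0628\\&1.4315&-0.3094\\&&1.3987\end{pmatrix}.$$

The currents are $j_\eta=\sqrt{4/3}\,\psi_{02}$ and $j_\kappa=\sqrt{5/3}\,\psi_{11}$. Solving $Lx=\psi_{02}$ and $Ly=\psi_{11}$ gives

$$x=(1.0158,\ 0.1171,\ -0.0051,\ -0.0002),\qquad y=(1.5376,\ 0.1958,\ -0.0109).$$

Applying Eq. (S11),

$$\begin{aligned}
(Wx)_{l=1}&=(0.9019,\ 0.1130,\ -0.0068),&(Wx)_{l=3}&=(1.4469,\ 0.1730,\ -0.0089),\\
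(Wy)_{l=0}&=(2.0745,\ 0.2580,\ -0.0177),&(Wy)_{l=2}&=(1.1229,\ 2.3030,\ 0.2895,\ -0.0186).
\end{aligned}$$

The required products, with contributions listed in order of increasing $l$, are

$$\begin{aligned}
(Wx,GWx)&=1.3045+1.5059,&(Wy,GWy)&=7.0426+7.0653,\\
(x,Gx)&=1.0886,&(y,Gy)&=3.7952,\\
(x,GWy)&=1.6973,&(y,GWx)&=2.2251,
\end{aligned}$$

and $(x,Wy)=1.4089$. Restoring the prefactors of the currents gives Table II. The rows for smaller $N$ use the leading submatrices.

**Table II.** Coefficients of Eq. (3), and their values in the LHT model with the same static transport properties.

| | $D_\eta$ | $D_\kappa$ | $a_\eta$ | $a_\kappa$ | $b_\eta$ | $b_\kappa$ | $X$ | $Y$ | $S_\eta$ | $S_\kappa$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $N=4$ | 1.3544 | 2.5000 | 1.394 | 3.750 | 1.452 | 5.625 | 2.020 | 5.423 | 3.494 | 16.61 |
| $N=6$ | 1.3544 | 2.5625 | 1.394 | 4.005 | 1.451 | 6.328 | 2.101 | 5.849 | 3.747 | 23.67 |
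| $N=8$ | 1.3544 | 2.5627 | 1.394 | 4.005 | 1.451 | 6.325 | 2.100 | 5.847 | 3.747 | 23.51 |
| LHT | 1.3544 | 2.5627 | 1.376 | 3.940 | 1.398 | 6.059 | 0 | 0 | 0 | 0 |

The last step changes no coefficient by more than 0.7%. We take this as an estimate of the truncation error, not as a rigorous bound. For $N=8$, we have $D_T=1.5376$, $D_1=2.3795$, $\Xi=2.171$ and $S_s=10.240$. Equation (5) then gives the upper half of Table I.

Two known results test the calculation.

1. The static values are $\eta\lambda_T^3/\hbar=4.231$ and $m\kappa_T\lambda_T^3/(\hbar k_B)=16.01$, with $\lambda_T$ the thermal wavelength. Both agree with Fujii and Nishida [13].
2. Setting $J_{jh}=4\delta_{j0}$ describes Maxwell molecules. Equation (5) then gives $\Gamma_s=\frac76q^2-\frac{53}{36}q^4$ and $\omega=cq(1+\frac{19}{120}q^2)$. Inverting for real frequency, with $\varpi=\omega/c^2$, gives the classical series [10]

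$$\frac{cq}{\omega}=1+\frac{7i}{6}\varpi-\frac{215}{72}\varpi^2-\frac{5155i}{432}\varpi^3 .$$

To gauge the range of the expansion, we carry Eq. (S1) one step further at $s=0$. The same matrices give $(WGWy,\,GWGWy)\simeq269$, so

$$M_\kappa(0,q)/D_\kappa\simeq1-9.2K^2\,(1-19K^2+\dots).$$

Equation (5) is therefore quantitative for $K^2\lesssim0.01$. At larger $K$, Eq. (8) should be used.

### F. Errors of the least-squares fit

We minimize $\int_0^\infty(A\phi_{\rm fit}-\phi)^2dt$ over $A$, $c$, $D_\eta$ and $D_\kappa$ near their true values, as $q\to0$. The ratio $\gamma$ is held fixed, which is exact at high temperature. Both the LHT and Navier-Stokes models obey Eqs. (4) and (5) with their own coefficients.

Write $A=1+\delta_A$. Let $\varepsilon_T$ and $\varepsilon_s=-(\gamma-1)\varepsilon_T$ be the relative excesses of the model's thermal and sound amplitudes over the true ones. Let $\delta_T$ and $\delta_s$ be the relative excesses of its fitted rates, and $\delta\omega$ the frequency mismatch. To order $q^2$, the residual is

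$$\beta^2e^{-\Gamma_Tt}\left(\delta_A+\varepsilon_T-\delta_T\Gamma_Tt\right)+\gamma^{-1}e^{-\Gamma_st}\left[(\delta_A+\varepsilon_s-\delta_s\Gamma_st)\cos\omega t-\delta\omega\,t\sin\omega t\right].$$

Since $\Gamma/\omega=O(q)$, the thermal, cosine and sine terms are orthogonal at leading order. The sine term forces $\delta\omega=0$ at order $q^3$.

The integral $\int_0^\infty(x-\delta u)^2e^{-2u}du$ has its minimum $x^2/4$ at $\delta=x$. Hence

$$\delta_T=\delta_A+\varepsilon_T,\qquad\delta_s=\delta_A+\varepsilon_s, \tag{S12}$$

so the fit matches the ratio of amplitude to rate for each mode. Minimizing what remains over $\delta_A$ gives

$$\delta_A=-\frac{w_T\varepsilon_T+w_s\varepsilon_s}{w_T+w_s},\qquad w_T=\frac{\beta^4}{D_T},\quad w_s=\frac{1}{\gamma^2D_1}. \tag{S13}$$

For the LHT model, in units of $K^2$, we have $\varepsilon_T=3.048$ and $\varepsilon_s=-2.032$. Then $\delta_A=-0.038$, $\delta_T=3.010$ and $\delta_s=-2.070$. Each fitted diffusivity equals the fitted rate with the model's own correction removed, and likewise for the sound speed. In the same units,

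$$\begin{aligned}
\delta\kappa_T/\kappa_T&=3.010-4.602-2.477=-4.07,\\
\delta D_1/D_1&=-2.070-2.152-0.750=-4.97,\\
\delta c/c&=-0.012-0.995=-1.01 .
\end{aligned}$$

From $D_\eta=D_1-\beta^2D_\kappa$, we obtain $\delta\eta/\eta=-5.66$. The Navier-Stokes column follows in the same way from $\varepsilon_T=0.684$. A finite time window or a different weighting would change these coefficients.

Finally, $\theta\propto c^2$ and $\eta,\kappa_T\propto\theta^{3/2}$ at high temperature. The errors at the fitted temperature are therefore

$$\frac{\delta\eta}{\eta}-3\frac{\delta c}{c}=-2.64K^2,\qquad \frac{\delta\kappa_T}{\kappa_T}-3\frac{\delta c}{c}=-1.05K^2 .$$

We multiply these by the exact high temperature terms of Eq. (1), which are $1.016\,\alpha_{3/2}\theta^{3/2}$ and $1.025\,\alpha_{3/2}\theta^{3/2}$. With Eq. (6), this gives Eq. (7).
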